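\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\U{{\rm U}}
\newcommand\SL{{\rm SL}(2,\C)}
\newcommand\frsl{{\mathfrak{sl}}(2,\C)}
\newcommand\fra{{\mathfrak a}}
\newcommand\frb{{\mathfrak b}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frk{{\mathfrak k}}
\newcommand\frn{{\mathfrak n}}
\newcommand\frq{{\mathfrak q}}
\newcommand\hol{{\mathfrak{hol}}}
\newcommand\cH{{\mathcal H}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\curl}{\operatorname{curl}}
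\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We prove that in every complex dimension $n\geq 3$ there are compact non-K\"ahler manifolds whose Chern connection is K\"ahler-like and has holonomy group $\U(n)$. We determine all Chern K\"ahler-like metrics, invariant or not, on compact complex parallelizable manifolds, together with the largest holonomy group that they attain. In particular, a compact quotient of $\SL$ carries a non-flat one if and only if its first Betti number is positive.
\end{abstract}

\title{K\"ahler-like Chern connections with full holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

The Chern connection of a Hermitian manifold is the only Hermitian connection whose torsion has no component of type $(1,1)$. When the metric is K\"ahler it coincides with the Levi-Civita connection, and its curvature satisfies $R(X,\bar Y)Z=R(Z,\bar Y)X$ for all vectors $X,Y,Z$ of type $(1,0)$. Following Yang and Zheng \cite{YZ}, a Hermitian metric whose Chern curvature has this symmetry is called \textit{Chern K\"ahler-like}. In this article we will simply say \textit{K\"ahler-like}.

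Apart from K\"ahler metrics, the basic examples are the Chern flat ones. Boothby \cite{Boo} showed that a compact Chern flat manifold is covered by a complex Lie group with a left invariant metric. Yang and Zheng proved that compact K\"ahler-like manifolds are balanced, hence K\"ahler in complex dimension $2$, and raised the problem of understanding the non-K\"ahler ones in higher dimensions. For the other Gauduchon connections the corresponding problem has been solved. A metric with K\"ahler-like Bismut connection is pluriclosed and has parallel torsion \cite{ZZ2}, and these metrics were classified in \cite{BPT}. For the Gauduchon connections different from those of Chern and Bismut, the condition forces a compact manifold to be K\"ahler \cite{LS}.

For the Chern connection a more basic question has remained open: \textit{is there a compact K\"ahler-like manifold which is not assembled from K\"ahler and Chern flat pieces?} One can form products of such pieces, or holomorphic torus bundles with a holomorphic connection over a K\"ahler base. All these have local parallel vector fields unless they are K\"ahler. A precise form of the question is therefore whether a compact K\"ahler-like manifold with irreducible restricted Chern holonomy must be K\"ahler. The known results pointed to such a rigidity. On the six-dimensional solvmanifolds studied in \cite{AOUV} and on the nilmanifolds studied in \cite{ZZ1}, invariant K\"ahler-like metrics are Chern flat. Metrics with parallel Chern torsion are K\"ahler-like; Ni \cite{Ni} has recently obtained a normal form for them, and proved that they are K\"ahler whenever their restricted holonomy is irreducible.

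Our main goal is to show that this rigidity fails in every dimension $n\geq 3$: there are compact complex $n$-manifolds with no K\"ahler metric which carry K\"ahler-like metrics with Chern holonomy $\U(n)$. The basic examples live on compact quotients $\Gamma\backslash\SL$. If $b_1(\Gamma)=0$, every K\"ahler-like metric on such a quotient is invariant, hence flat. If $b_1(\Gamma)>0$, the K\"ahler-like metrics form an infinite-dimensional convex cone, and each non-invariant one has holonomy $\U(3)$. More generally, we find all K\"ahler-like metrics on all compact complex parallelizable manifolds. We do not classify K\"ahler-like metrics on arbitrary compact complex manifolds.

The holonomy computation in Theorem \ref{holonomy} follows the pattern used by Andrada and Villacampa \cite{AV} for the Bismut connection of a Vaisman manifold. They first identify the torsion and find parallel vector fields, which reduce the holonomy. Then they show that on Hopf manifolds there is no further reduction, by computing curvature endomorphisms in a global parallelization at one well chosen point. In our setting the parallel fields come from an ideal of the Lie algebra, and we detect them with unitary representations. Three other ingredients have precedents. The special role of $\frsl$ reflects the fact that it is the only finite-dimensional simple complex Lie algebra with non-zero commutative $2$-cocycles \cite{DZ}. The first Betti number of $\Gamma$ is known to produce deformations of the complex structure of $\Gamma\backslash\SL$ \cite{Gh,Ra}. Finally, the projection used in Section \ref{SL2} is an explicit case of the translation principle \cite{Zu}.

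The article is organized as follows. Section \ref{prelim} recalls the facts that we need on the Chern connection, holonomy and unitary representations. In Section \ref{linear} we show that on a compact complex parallelizable manifold the K\"ahler-like condition is a linear equation. In Section \ref{SL2} we solve this equation on quotients of $\SL$ (Theorem \ref{existence}), and in Section \ref{holSL2} we compute the holonomy of the solutions (Theorem \ref{U3}). Arbitrary complex parallelizable manifolds are treated in Section \ref{general}; the main results are Theorem \ref{classification}, Theorem \ref{holonomy} and Corollary \ref{main}. In the last section we give examples with full holonomy on manifolds which admit neither K\"ahler nor Chern flat metrics.

Manifolds are connected, and dimensions are complex unless otherwise stated.

\section{Preliminaries on the Chern connection and unitary representations}\label{prelim}

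Let $h$ be a Hermitian metric on a complex manifold $M$, extended complex bilinearly. Let $\nabla$ be its Chern connection, with torsion $T$ and curvature $R$, and write $R(X,\bar Y,Z,\bar W)=h(R(X,\bar Y)Z,\bar W)$. If $X,Y,Z,W$ are local holomorphic vector fields of type $(1,0)$, then $\nabla_{\bar Y}Z=0$ and $[X,\bar Y]=0$. Hence $R(X,\bar Y)Z=-\nabla_{\bar Y}\nabla_XZ$, and
\begin{gather}
X\,h(Z,\bar W)=h(\nabla_XZ,\bar W),\label{conn}\\
R(X,\bar Y,Z,\bar W)=-X\bar Y\,h(Z,\bar W)+h(\nabla_XZ,\overline{\nabla_YW}).\label{curv}
\end{gather}

\begin{lemma}\label{holomorphic}\cite{YZ}
The metric $h$ is K\"ahler-like if and only if $T$ is a holomorphic tensor.
\end{lemma}

\begin{proof}
Since $[X,Z]$ is holomorphic, we have $R(X,\bar Y)Z-R(Z,\bar Y)X=-\nabla_{\bar Y}(T(X,Z))$.
\end{proof}

We denote by $\Hol(h)\subseteq\U(n)$ the holonomy group of $\nabla$ at a point $x$, and by $\hol$ its Lie algebra. By the Ambrose-Singer theorem \cite{AS}, the complexification of $\hol$ contains all the endomorphisms $R(X,\bar Y)$ of $T_x^{1,0}M$.

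\medskip

By a theorem of Wang \cite{Wa}, a compact complex manifold with trivial holomorphic tangent bundle is a quotient $M=\Gamma\backslash G$ of a simply connected complex Lie group by a co-compact discrete subgroup. We identify the Lie algebra $\frg$ of $G$ with the space of left invariant vector fields of type $(1,0)$. They are holomorphic and descend to $M$.

The Haar measure on $M$ is invariant under right translations, so $G$ acts unitarily on $L^2(M)$. The formal adjoint of $X\in\frg$ is $-\bar X$, which commutes with $X$. Therefore, for $f\in C^\infty(M)$,
\begin{equation}\label{normal}
\int_M Xf=0,\qquad \|Xf\|=\|\bar Xf\|.
\end{equation}
In particular, $Xf=0$ if and only if $f$ is invariant under $\exp(\C X)$.

The space $L^2(M)$ is a Hilbert direct sum of irreducible closed invariant subspaces \cite{GGP}, and its smooth vectors are the smooth functions. Thus the orthogonal projection onto a closed invariant subspace preserves $C^\infty(M)$ and commutes with $\frg$ and $\bar\frg$. We will also use the following classical results.

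\begin{theorem}\label{HM}\cite{HM}
Let $Q$ be a connected complex semisimple Lie group, acting unitarily on a Hilbert space in which no simple factor of $Q$ fixes a non-zero vector. Then the stabilizer of any non-zero vector is compact.
\end{theorem}

If $X\neq 0$ belongs to the Lie algebra of $Q$, then $\Ad(\exp \C X)$ is unbounded, by Liouville's theorem. So in this situation $X$ is injective on smooth vectors.

\begin{theorem}\label{Borel}\cite{Bor}
Let $H$ be a closed subgroup of $\SL$ such that $H\backslash\SL$ has a finite invariant measure. Then $H$ is Zariski dense in $\SL$, viewed as a real algebraic group.
\end{theorem}

\section{The K\"ahler-like condition on complex parallelizable manifolds}\label{linear}

Let $M=\Gamma\backslash G$ be as above. We regard a Hermitian metric on $M$ as a smooth map $h:M\to\frg^*\otimes\bar\frg^*$. The invariant metrics are the constant maps, and they are Chern flat by \eqref{conn} and \eqref{curv}.

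\begin{proposition}\label{criterion}
A Hermitian metric $h$ on $M$ is K\"ahler-like if and only if
\begin{equation}\label{K}
X\,h(Y,\bar Z)=Y\,h(X,\bar Z)\qquad\text{for all } X,Y,Z\in\frg.
\end{equation}
In this case $\nabla_XY=\nabla_YX$ and $T(X,Y)=-[X,Y]$ for all $X,Y\in\frg$.
\end{proposition}

\begin{proof}
Fix $X,Y\in\frg$ and let $S=\nabla_XY-\nabla_YX=T(X,Y)+[X,Y]$. By \eqref{conn},
\[ X\,h(Y,\bar Z)-Y\,h(X,\bar Z)=h(S,\bar Z),\qquad Z\in\frg. \]
If \eqref{K} holds then $S=0$, so $T$ is holomorphic and Lemma \ref{holomorphic} applies. Conversely, if $T$ is holomorphic then $S$ is a holomorphic vector field, and $S\in\frg$ because $M$ is compact. Taking $Z=S$ and integrating, \eqref{normal} gives $\int_M h(S,\bar S)=0$. Hence $S=0$.
\end{proof}

\begin{remark}\label{nonKahler}
It follows that the K\"ahler-like metrics on $M$ form a convex cone. We also recover the well-known fact that $M$ has no K\"ahler metric unless $\frg$ is abelian.
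\end{remark}

Let $\cW(M)$ be the complex vector space of smooth maps $h:M\to\frg^*\otimes\bar\frg^*$ of mean zero which satisfy both \eqref{K} and
\begin{equation}\label{Kbar}
\bar X\,h(Z,\bar Y)=\bar Y\,h(Z,\bar X)\qquad\text{for all } X,Y,Z\in\frg.
\end{equation}
The involution $h^*(X,\bar Y)=\overline{h(Y,\bar X)}$ exchanges \eqref{K} and \eqref{Kbar}, so $\cW(M)$ is the complexification of the space of its Hermitian elements. The K\"ahler-like metrics are the positive definite sums of a constant Hermitian form and a Hermitian element of $\cW(M)$.

\section{K\"ahler-like metrics on quotients of $\SL$}\label{SL2}

In this section and the next, $G=\SL$ and $M=\Gamma\backslash G$ is compact. Note that $b_1(M)=b_1(\Gamma)$. We fix a basis $\{X_1,X_2,X_3\}$ of $\frg$ with $[X_a,X_b]=\epsilon_{abc}X_c$, where repeated indices are summed. The Casimir operator $C=X_aX_a$ commutes with $\frg$, with $\bar\frg$ and with right translations. Set
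\[ \cV=\Big\{f\in C^\infty(M,\C)\ \Big|\ Cf=0,\ \int_Mf=0\Big\}. \]
Since $\|Cf\|=\|\bar Cf\|$, the space $\cV$ is closed under complex conjugation. It is also preserved by $\frg$, $\bar\frg$ and $G$.

\begin{lemma}\label{Betti}
If $b_1(\Gamma)=0$ then $\cV=0$. If $b_1(\Gamma)>0$ then $\cV$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Apart from the trivial one, $G$ has exactly one irreducible unitary representation on which $C$ and $\bar C$ vanish. By Matsushima's formula, its multiplicity in $L^2(M)$ is $b_1(\Gamma)$ (see \cite[Chapters VI and VII]{BW}). This proves the first statement.

We give a direct proof of the second. The real vector fields $U_a=X_a+\bar X_a$ and $V_a=i(X_a-\bar X_a)$ satisfy
\[ [U_a,U_b]=\epsilon_{abc}U_c,\qquad [U_a,V_b]=\epsilon_{abc}V_c,\qquad [V_a,V_b]=-\epsilon_{abc}U_c. \]
Declare them orthonormal and let $\phi\neq 0$ be a harmonic $1$-form. The $U_a$ are Killing fields, so they preserve $\phi$ and the functions $\phi(U_a)$ are constant. These constants vanish because $d\phi(U_a,U_b)=0$. For the functions $\phi_a=\phi(V_a)$, the equations $d\phi=0$ and $d^*\phi=0$ give
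\[ U_a\phi_b=\epsilon_{abc}\phi_c,\qquad V_a\phi_b=V_b\phi_a,\qquad V_a\phi_a=0. \]
It follows that $U_aU_a\phi_b=-2\phi_b$ and $V_aU_a\phi_b=0$, and also
\[ V_aV_a\phi_b=V_aV_b\phi_a=[V_a,V_b]\phi_a=-2\phi_b. \]
Since $4C=U_aU_a-V_aV_a-2iV_aU_a$, we get $C\phi_b=0$. Each $\phi_b$ is a derivative along some $U_a$, so it has mean zero. Thus $\cV\neq 0$. Finally, $G$ has no non-trivial finite-dimensional unitary representations.
\end{proof}

For a function $f$ and a triple of functions $u=(u_1,u_2,u_3)$ we define
\[ (\grad f)_a=X_af,\qquad \dv u=X_au_a,\qquad (\curl u)_a=\epsilon_{abc}X_bu_c. \]
With this notation, \eqref{K} says that $\curl u=0$ for each of the triples $u_a=h(X_a,\bar Z)$.

\begin{lemma}\label{projection}
The operator $P=\operatorname{Id}-\curl+\grad\dv$ satisfies $\curl\circ P=C$. Moreover, if $\curl u=0$ then $\dv u=0$, $Pu=u$ and $Cu=0$.
\end{lemma}

\begin{proof}
From $\epsilon_{abc}X_bX_c=X_a$ we obtain $\dv\curl=\dv$ and $\curl\grad=\grad$. Also,
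\[ (\curl\curl u)_a=X_bX_au_b-Cu_a=X_a\dv u+(\curl u)_a-Cu_a. \]
Hence $\curl Pu=Cu$. If $\curl u=0$ then $\dv u=\dv\curl u=0$, so that $Pu=u$ and $Cu=\curl u=0$.
\end{proof}

The matrix entries of $P$ are the differential operators
\[ P_{ab}=\delta_{ab}+\epsilon_{abc}X_c+X_aX_b. \]
We can now describe all the K\"ahler-like metrics on $M$.

\begin{theorem}\label{existence}
The K\"ahler-like metrics on $M=\Gamma\backslash\SL$ are exactly the positive definite forms
\[ h(X_a,\bar X_b)=H_{ab}+P_{ac}\bar P_{bd}F_{cd}, \]
where $H$ is a constant Hermitian matrix and $F$ is a Hermitian matrix with entries in $\cV$. If $b_1(\Gamma)=0$ all of them are invariant. If $b_1(\Gamma)>0$ they form an infinite-dimensional convex cone.
\end{theorem}

\begin{proof}
For a $3\times 3$ matrix $F$ with entries in $\cV$, let $(\Pi F)_{ab}=P_{ac}\bar P_{bd}F_{cd}$. The operators $P_{ac}$ and $\bar P_{bd}$ commute and preserve $\cV$. By Lemma \ref{projection} and its complex conjugate, $\Pi F\in\cW(M)$. The same lemma shows that any $h\in\cW(M)$ has entries in $\cV$ and satisfies $\Pi h=h$. So $\cW(M)$ is the image of $\Pi$. As $\Pi(F^*)=(\Pi F)^*$, the first statement follows from Proposition \ref{criterion}.

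Next, note that $P_{aa}=3+C$. If $E^{cd}$ denotes the elementary matrix, then
\[ \sum_{c,d}\big(\Pi(fE^{cd})\big)_{cd}=(3+C)(3+\bar C)f=9f,\qquad f\in\cV. \]
Thus $f\mapsto(\Pi(fE^{cd}))_{c,d}$ embeds $\cV$ into $\cW(M)^9$, and the remaining statements follow from Lemma \ref{Betti}.
\end{proof}

\begin{remark}\label{lattices}
Co-compact lattices with $b_1(\Gamma)>0$ exist; arithmetic ones were given by Millson \cite{Mi}. In fact, by Agol's theorem \cite{Ag}, every co-compact lattice of $\SL$ has a subgroup of finite index with this property.
\end{remark}

The next lemma will allow us to prescribe the curvature at one point. Let $S$ be the space of symmetric bilinear forms $\beta$ on $\frg$ with $\beta(X_a,X_a)=0$. It is the irreducible holomorphic representation of $G$ of dimension $5$, and it contains non-degenerate forms, such as $\operatorname{diag}(1,1,-2)$.

\begin{lemma}\label{jets}
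Assume $b_1(\Gamma)>0$, and let $x\in M$, $\beta\in S$ and $\ell\in\frg^*$. Then there is a Hermitian $h\in\cW(M)$ which satisfies at $x$, for all $X,Y,Z,W\in\frg$,
\begin{equation}\label{jet}
h=0,\qquad X\,h(Z,\bar W)=\beta(X,Z)\overline{\ell(W)},\qquad X\bar Y\,h(Z,\bar W)=0.
\end{equation}
\end{lemma}

\begin{proof}
For $h\in\cW(M)$, let $j_x(h)$ consist of the values at $x$ of the four tensors
\[ h(Z,\bar W),\quad X\,h(Z,\bar W),\quad \bar Y\,h(Z,\bar W),\quad X\bar Y\,h(Z,\bar W). \]
By \eqref{K}, \eqref{Kbar} and the equation $\dv u=0$ of Lemma \ref{projection},
\[ j_x(h)\in(\frg^*\otimes\bar\frg^*)\oplus(S\otimes\bar\frg^*)\oplus(\frg^*\otimes\bar S)\oplus(S\otimes\bar S). \]
The group $G$ acts on $\cW(M)$ by pull-back under right translations, and $j_x(g\cdot h)=g\cdot j_{xg}(h)$. So the image of $j_x$ is invariant under the stabilizer of $x$, which is conjugate to $\Gamma$. By Theorem \ref{Borel} the image is $G$-invariant, and consequently it does not depend on $x$.

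The four summands above are irreducible and pairwise inequivalent, so the image is the sum of some of them. A non-zero function of mean zero has a non-zero derivative along $\frg$ and also along $\bar\frg$, and these derivatives again have mean zero. Hence, for $0\neq h\in\cW(M)$, none of the four tensors vanishes identically, and $j_x$ is surjective.

Choose $h$ satisfying \eqref{jet} and $\bar Yh(Z,\bar W)=\ell(Z)\overline{\beta(Y,W)}$ at $x$. Then $j_x(h^*)=j_x(h)$, and $\frac12(h+h^*)$ is the required element.
\end{proof}

\section{Chern holonomy of quotients of $\SL$}\label{holSL2}

In this section we compute the holonomy of every metric in Theorem \ref{existence}. By Theorem \ref{HM}, a function on $M$ which is annihilated by one non-zero element of $\frg$ is constant. We begin with two auxiliary results. Let
\[ \rho(X,\bar Y)=\tr R(X,\bar Y)=-X\bar Y\log\det h \]
be the Chern-Ricci curvature.

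\begin{lemma}\label{Ricci}
A K\"ahler-like metric on $M$ with $\rho=0$ is invariant.
\end{lemma}

\begin{proof}
The K\"ahler-like symmetry and its conjugate give $R(X,\bar Y,Z,\bar W)=R(Z,\bar W,X,\bar Y)$. Take $W=Z\in\frg$ in \eqref{curv} and trace over $X,\bar Y$. We obtain
\[ h^{a\bar b}X_a\bar X_b\,h(Z,\bar Z)=|\nabla Z|^2-\rho(Z,\bar Z)=|\nabla Z|^2. \]
By the maximum principle $\nabla Z=0$ for all $Z\in\frg$, so $h$ is constant.
\end{proof}

\begin{lemma}\label{constant}
Any $\nabla$-parallel complex subbundle of $T^{1,0}M=M\times\frg$ or of $M\times\mathfrak{gl}(\frg)$ is given by a fixed subspace.
\end{lemma}

\begin{proof}
Such a subbundle is holomorphic, so it defines a holomorphic map from $M$ to a Grassmannian. Let $\eta$ be the pull-back of a K\"ahler form. From $d\eta=0$ we get
\[ \eta([X,Y],\bar Z)=X\,\eta(Y,\bar Z)-Y\,\eta(X,\bar Z). \]
Since $[\frg,\frg]=\frg$, it follows that $\int_M\eta(Z,\bar Z)=0$ for all $Z\in\frg$. As $\eta$ is semi-positive, it vanishes, and the map is constant.
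\end{proof}

\begin{theorem}\label{U3}
Every non-invariant K\"ahler-like metric $h$ on $\Gamma\backslash\SL$ has $\Hol(h)=\U(3)$.
\end{theorem}

\begin{proof}
By Lemma \ref{Ricci} we have $\rho\not\equiv 0$, so $\hol\not\subseteq\mathfrak{su}(3)$. The algebra $\hol$ does not act by scalars either. Otherwise $R(X,\bar Y)Z=\frac13\rho(X,\bar Y)Z$, which is symmetric in $X$ and $Z$ only if $\rho=0$.

Suppose that $\hol$ acts reducibly. Then it has at least two isotypic components, and $\Hol(h)$ permutes them. After passing to a finite cover, $T^{1,0}M$ is the direct sum of two non-zero parallel subbundles. By Lemma \ref{constant} they come from a vector space decomposition $\frg=E_1\oplus E_2$. For $X\in E_1$ and $Y\in E_2$, the vector field $\nabla_XY=\nabla_YX$ takes values in $E_1\cap E_2=0$. Then \eqref{conn} gives
\[ X\,h(Y,\bar Z)=Y\,h(X,\bar Z)=0,\qquad Z\in\frg. \]
So all the entries of $h$ are constant, a contradiction.

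Thus $\hol$ is irreducible, and it is either $\mathfrak u(3)$ or $\mathfrak u(1)\oplus\mathfrak{so}(3)$. Assume the latter. The complexified derived algebra of $\hol$ defines a parallel subbundle of $M\times\mathfrak{gl}(\frg)$. By Lemma \ref{constant} it equals $\mathfrak{so}(q)$ for a fixed non-degenerate symmetric form $q$ on $\frg$.

At each point, the endomorphisms $A_X:Y\mapsto\nabla_XY$ of $\frg$ normalize $\mathfrak{so}(q)$. Hence $A_X-\xi(X)\operatorname{Id}\in\mathfrak{so}(q)$, where
\[ \xi(X)=\tfrac13\tr A_X=\tfrac13X\log\det h. \]
Since $A_XY=A_YX$, the computation which proves the Koszul formula gives
\[ A_XY=\xi(X)Y+\xi(Y)X-q(X,Y)\xi^\sharp, \]
with $\xi^\sharp$ the $q$-dual of $\xi$. On the other hand, the equation $\dv u=0$ in Lemma \ref{projection} says that $A_{X_a}X_a=0$. If $B$ is the matrix of $q$ in the basis $\{X_a\}$, this means that the column $(\xi(X_a))$ is annihilated by the constant matrix $2I-(\tr B)B^{-1}$.

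This matrix is not zero, since $2B=(\tr B)I$ would imply $\tr B=0$ and then $B=0$. Therefore $X\log\det h=0$ for some non-zero $X\in\frg$. So $\det h$ is constant and $\rho=0$, a contradiction. We conclude that $\hol=\mathfrak u(3)$, and hence $\Hol(h)=\U(3)$.
\end{proof}

\section{Chern holonomy of complex parallelizable manifolds}\label{general}

We return to an arbitrary compact complex parallelizable manifold $M=\Gamma\backslash G$. We will see that the solutions of \eqref{K} come only from abelian quotients of $G$ and from quotients isomorphic to $\SL$. This produces parallel vector fields, and with them a reduction of the holonomy which turns out to be sharp.

\subsection{Classification of the K\"ahler-like metrics}
We first study \eqref{K} in one irreducible representation.

\begin{proposition}\label{irreducible}
Let $\cH\subset L^2(M)$ be an irreducible closed invariant subspace orthogonal to the constants, and let $\frn\subset\frg$ be the ideal which annihilates its space $\cH^\infty$ of smooth vectors. Suppose that there is a non-zero linear map $u:\frg\to\cH^\infty$ such that $Xu(Y)=Yu(X)$ for all $X,Y\in\frg$. Then $\frq=\frg/\frn$ is abelian or isomorphic to $\frsl$.
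\end{proposition}

\begin{proof}
The vectors fixed by a normal subgroup form a closed invariant subspace. Therefore:
\begin{itemize}
\item[($*$)] the connected subgroup associated to a non-zero ideal of $\frq$ fixes no non-zero vector of $\cH$.
\end{itemize}
If $Z\in\frn$ then $Xu(Z)=Zu(X)=0$ for all $X$, so $u(Z)=0$. We may thus regard $u$ as defined on $\frq$. Expanding the brackets and using the hypothesis on $u$, we obtain
\begin{equation}\label{cyclic}
[X,Y]u(Z)+[Y,Z]u(X)+[Z,X]u(Y)=0.
\end{equation}

Suppose that $\frq$ is semisimple of rank at least $2$. By ($*$) and Theorem \ref{HM}, its non-zero elements are injective on $\cH^\infty$. Take a root vector $E$ and non-zero elements $H,H'$ of the Cartan subalgebra with $[H,E]=E$ and $[H',E]=0$. Then \eqref{cyclic} gives $Eu(H')=0$, so $u(H')=0$. Hence $H'u(X)=Xu(H')=0$ for all $X$, and $u=0$, a contradiction.

It remains to show that if $\frq$ has a non-zero abelian ideal, then $\frq$ is abelian.

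\medskip

\textsl{Claim:} if $\fra$ is a non-zero abelian ideal of $\frq$, then $u(\fra)\neq0$ and there is $\alpha\in\frq^*$ such that $[X,A]=\alpha(X)A$ for all $X\in\frq$ and $A\in\fra$.

\smallskip

If $u(\fra)=0$ then $Au(X)=Xu(A)=0$ for all $A\in\fra$, and $u=0$ by ($*$). So there is $B\in\fra$ with $v=u(B)\neq0$. For $A,A'\in\fra$, \eqref{cyclic} gives $[X,A]u(A')=[X,A']u(A)$. Applying $B$, we get
\[ \big([X,A]A'-[X,A']A\big)v=0. \]
By the spectral theorem for the abelian group $\exp\fra$, there is a projection-valued measure on $\fra^*$ for which each $A\in\fra$ acts as multiplication by the function $p\mapsto p(A)$. The last equation shows that the spectral measure of $v$ is concentrated on the union of the finitely many common eigenspaces
\[ E_\alpha=\{p\in\fra^*\mid p\circ\ad_X=\alpha(X)p\ \text{ for all }X\in\frq\}. \]
Each $E_\alpha$ is $G$-invariant, so its spectral projection commutes with $G$. One of these projections is non-zero, hence equal to the identity. The annihilator in $\fra$ of the corresponding $E_\alpha$ acts trivially on $\cH$, so it is zero. Thus $E_\alpha=\fra^*$, which proves the claim.

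\medskip

By the claim, there is a one-dimensional ideal $\C A$, with $[X,A]=\alpha(X)A$ and $v=u(A)\neq 0$. Since $Au(Y)=Yv$, we have
\[ AXu(Y)=(X-\alpha(X))Au(Y)=(X-\alpha(X))Yv. \]
The left-hand side is symmetric in $X$ and $Y$, and therefore
\[ [X,Y]v=\alpha(X)Yv-\alpha(Y)Xv. \]
Consider the ideal $\frb=\ker\alpha$, which contains $A$. The ideal $[\frb,\frb]$ annihilates $v$, so $\frb$ is abelian by ($*$). If $\alpha=0$ we are done.

Otherwise $\frq=\C H\oplus\frb$ with $\alpha(H)=1$, and the claim applied to $\frb$ gives $[H,B]=B$ for all $B\in\frb$. For $t\geq0$ let $v_t$ be the right translate of $v$ by $\exp(tH)$. Then
\[ \|v_t\|=\|v\|,\qquad \|Hv_t\|=\|Hv\|,\qquad \|Bv_t\|=e^{-t}\|Bv\|\quad (B\in\frb). \]
By \eqref{normal}, the functions $v_t$ are bounded in the Sobolev space $W^{1,2}(M)$. By Rellich's theorem, some sequence $v_{t_i}$ with $t_i\to\infty$ converges in $L^2(M)$. Its limit is a non-zero vector of $\cH$ fixed by $\exp\frb$, which contradicts ($*$).
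\end{proof}

We attach two integers to $M$. First, a unitary character $\chi$ of $G$ which is trivial on $\Gamma$ is a function on $M$. It satisfies $X\chi=ip_\chi(X)\chi$ and $\bar X\chi=i\overline{p_\chi(X)}\chi$ for some $p_\chi\in\frg^*$ vanishing on $[\frg,\frg]$. Let $r$ be the dimension of the complex span of all the $p_\chi$.

Second, there are finitely many connected complex normal subgroups $N$ with $G/N\cong\SL$, since they correspond to simple factors of a Levi subalgebra. Let $N_1,\ldots,N_k$ be those for which the image $\Gamma_j$ of $\Gamma$ in $G/N_j$ is discrete and has $b_1(\Gamma_j)>0$. They give holomorphic fibrations $\pi_j:M\to M_j=\Gamma_j\backslash\SL$.

For a function $f$ we write $(\partial\bar\partial f)(X,\bar Y)=X\bar Yf$.

\begin{theorem}\label{classification}
The K\"ahler-like metrics on $M=\Gamma\backslash G$ are exactly the positive definite forms
\[ h=h_0+\partial\bar\partial f+\pi_1^*h_1+\cdots+\pi_k^*h_k, \]
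where $h_0$ is a constant Hermitian form, $f$ is a smooth real function invariant under $[G,G]$, and each $h_j$ is a Hermitian element of the space $\cW(M_j)$ described in Section \ref{SL2}.
\end{theorem}

\begin{proof}
Each summand satisfies \eqref{K}. For the second one, this is the identity $XY\bar Zf-YX\bar Zf=\bar Z[X,Y]f=0$.

Conversely, let $h$ be K\"ahler-like. Let $\cH_0\subset L^2(M)$ be the closed span of the non-trivial characters. For each $N$ with $G/N\cong\SL$, let $\cH_N$ be the space of $N$-invariant functions of mean zero. These spaces are invariant under $G$ and under complex conjugation. They are mutually orthogonal, since they have no irreducible constituent in common.

Apply Proposition \ref{irreducible} to the projections of the maps $u=h(\cdot,\bar Z)$ onto irreducible subspaces. It shows that the entries of $h$ lie in $\C\oplus\cH_0\oplus\bigoplus_N\cH_N$. The corresponding components of $h$ are smooth and Hermitian, and they satisfy \eqref{K} and \eqref{Kbar}.

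Write the component in $\cH_0$ as $\sum_{\chi\neq1}h_\chi\,\chi$, with $h_\chi\in\frg^*\otimes\bar\frg^*$. Equations \eqref{K} and \eqref{Kbar} give $h_\chi=c_\chi\,p_\chi\otimes\bar p_\chi$ for some $c_\chi\in\C$. If $\{Y_i\}$ is a basis of $\frg$, then $\chi$ is an eigenfunction of the elliptic operator $\sum_i Y_i\bar Y_i$ with eigenvalue $-|p_\chi|^2$. So the numbers $|p_\chi|$, $\chi\neq1$, are bounded away from zero. It follows that $f=-\sum c_\chi\chi$ is smooth, and the component equals $\partial\bar\partial f$. As the component is Hermitian, $f$ is real.

Finally, suppose that the component $h_N$ in $\cH_N$ is not zero. For $Z$ in the Lie algebra of $N$ we have $Xh_N(Z,\bar W)=Zh_N(X,\bar W)=0$, so $h_N(Z,\bar W)=0$.

The closure of the image $\Gamma_N$ of $\Gamma$ in $G/N$ is a proper subgroup, because $\cH_N\neq0$. By Theorem \ref{Borel} its Lie algebra is an ideal of the simple real Lie algebra $\frsl$, so $\Gamma_N$ is discrete. Thus $h_N$ is the pull-back of a non-zero element of $\cW(\Gamma_N\backslash\SL)$, and $b_1(\Gamma_N)>0$ by Theorem \ref{existence}.
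\end{proof}

\subsection{Computation of the holonomy}
Choose characters $\chi_1,\ldots,\chi_r$ such that the forms $p_s=p_{\chi_s}$ are linearly independent. Together with the differentials of the $\pi_j$, they define a surjective homomorphism
\begin{equation}\label{blocks}
\frg\longrightarrow\C^r\oplus\frsl^k.
\end{equation}
Let $\frk$ be its kernel, and let $m=r+3k$ be the codimension of $\frk$.

\begin{theorem}\label{holonomy}
For any K\"ahler-like metric $h$ on $M$, the vector fields in $\frk$ are parallel, so that $\Hol(h)\subseteq\U(m)$. Moreover, there are K\"ahler-like metrics on $M$ with $\Hol(h)=\U(m)$.
\end{theorem}

\begin{proof}
By Theorem \ref{classification}, $h(Z,\bar W)$ is constant for $Z\in\frk$ and $W\in\frg$. Hence $\nabla Z=0$ by \eqref{conn}, which proves the first statement.

For the second, we view the right-hand side of \eqref{blocks} as a sum of $r+k$ blocks, of dimension $1$ or $3$, and we fix $x\in M$. For the $i$-th block we choose a Hermitian solution $\eta_i$ of \eqref{K} which satisfies \eqref{jet} at $x$. Here $\beta_i$ is to be a non-degenerate symmetric form on the block and $\ell_i$ a non-zero linear form on it, both pulled back to $\frg$. For a block $\frsl$ this is provided by Lemma \ref{jets}. For the block defined by $p_s$ we take
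\[ \eta_s=\operatorname{Im}\big(\chi_s/\chi_s(x)\big)\,p_s\otimes\bar p_s, \]
for which $\beta_s=p_s\otimes p_s$ and $\ell_s=p_s$.

Given a constant Hermitian metric $h_0$, define $L_i\in\frg$ by $h_0(L_i,\bar W)=\overline{\ell_i(W)}$. Since the $\ell_i$ are linearly independent, we can choose $h_0$ so that $c_{ij}=h_0(L_i,\bar L_j)\neq0$ for all $i,j$. For small $\varepsilon>0$, the form $h=h_0+\varepsilon\sum_i\eta_i$ is a K\"ahler-like metric. At $x$, \eqref{conn} gives $\nabla_XZ=\varepsilon\sum_i\beta_i(X,Z)L_i$, and then \eqref{curv} becomes
\begin{equation}\label{Rx}
R(X,\bar Y,Z,\bar W)=\varepsilon^2\sum_{i,j}c_{ij}\,\beta_i(X,Z)\,\overline{\beta_j(Y,W)}.
\end{equation}
If the image of $X$ under \eqref{blocks} lies in the $i$-th block and that of $Y$ in the $j$-th block, only the term $(i,j)$ survives. As the $\beta_i$ are non-degenerate on their blocks,  the forms $R(X,\bar Y,\cdot,\cdot)$ span $(\frg/\frk)^*\otimes\overline{(\frg/\frk)}^{\,*}$. Hence $\dim\hol\geq m^2$ by the Ambrose-Singer theorem. Since $\U(m)$ is connected, $\Hol(h)=\U(m)$.
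\end{proof}

We can now answer the question stated in the introduction.

\begin{corollary}\label{main}
For every $n\geq3$ there is a compact complex manifold of dimension $n$ which admits no K\"ahler metric and carries a K\"ahler-like metric with Chern holonomy $\U(n)$.
\end{corollary}

\begin{proof}
Take the product of a complex torus of dimension $n-3$ and a compact quotient $\Gamma\backslash\SL$ with $b_1(\Gamma)>0$ (Remark \ref{lattices}). Then $r=n-3$ and $k=1$. The result follows from Theorem \ref{holonomy} and Remark \ref{nonKahler}.
\end{proof}

\begin{remark}
(i) The torsion of these metrics vanishes nowhere, by Proposition \ref{criterion}. It is holomorphic, but by \cite{Ni} it cannot be parallel.

\smallskip

(ii) If $G$ is solvable then $k=0$. Every K\"ahler-like metric is then of the form $h_0+\partial\bar\partial f$, and the fields in $[\frg,\frg]$ are parallel. This applies, for instance, to the Iwasawa manifold and to the complex parallelizable Nakamura manifolds.
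\end{remark}

\section{Examples without Chern flat metrics}\label{products}

The manifolds in Corollary \ref{main} also carry Chern flat metrics. In this last section we show that this can be avoided in every dimension $n\geq4$.

\begin{theorem}\label{product}
Let $M=\Gamma\backslash\SL$ be compact with $b_1(\Gamma)>0$, and let $B$ be a compact K\"ahler manifold of dimension $d$ with a non-zero holomorphic $1$-form $\alpha$. Then $M\times B$ carries a K\"ahler-like metric with Chern holonomy $\U(d+3)$.
\end{theorem}

\begin{proof}
Consider the local holomorphic frames of $M\times B$ formed by $X_1,X_2,X_3$ and by coordinate fields of $B$. Their brackets are holomorphic. So, by \eqref{conn} and Lemma \ref{holomorphic}, a metric satisfying \eqref{K} in these frames is K\"ahler-like.

The form $\alpha$ is closed, so there are coordinates $z_1,\ldots,z_d$ centered at some $y\in B$ with $\alpha=dz_1$. Choose a K\"ahler metric $h_B$ whose coefficients are constant near $y$. It can be obtained from any K\"ahler metric by cutting off, in a small ball, the terms of order at least three of a local potential.

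Let $\psi$ be a real bump function supported in the chart and equal to $1$ near $y$, and set
\[ \eta_2=\partial\bar\partial\Big(\psi\operatorname{Re}\big(\bar z_1\textstyle\sum_iz_i^2\big)\Big). \]
Then $\eta_2$ satisfies \eqref{jet} at $y$, with $\beta_2=\sum_idz_i\otimes dz_i$ and $\ell_2=\alpha$. Let $\eta_1\in\cW(M)$ be given by Lemma \ref{jets} at some $x\in M$, with $\beta_1$ non-degenerate and $\ell_1\neq0$. Let $h_M$ be an invariant metric on $M$, and define
\[ h_0=h_M+h_B+\delta\,(\ell_1\otimes\bar\alpha+\alpha\otimes\bar\ell_1),\qquad h=h_0+\varepsilon(\eta_1+\eta_2). \]
All the summands satisfy \eqref{K}, and $h_0$ has constant coefficients near $(x,y)$.

For small $\delta>0$ the form $h_0$ is positive definite. The inner product of $\ell_1$ and $\alpha$ for its dual metric at $(x,y)$ is $-\delta|\ell_1|^2|\alpha|^2+O(\delta^2)$, which is not zero. Hence, for small $\varepsilon>0$, the curvature of $h$ at $(x,y)$ is given by \eqref{Rx}, with two blocks and with all $c_{ij}\neq0$. As in Theorem \ref{holonomy}, it follows that $\Hol(h)=\U(d+3)$.
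\end{proof}

\begin{corollary}
For every $n\geq4$ there is a compact complex manifold of dimension $n$ which admits neither K\"ahler nor Chern flat metrics, and carries a K\"ahler-like metric with Chern holonomy $\U(n)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{product} to a product $B$ of $n-3$ curves of genus $2$. The manifold $M\times B$ contains the non-K\"ahler submanifold $M$, and its real first Chern class is not zero.
\end{proof}

\end{document}
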